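# Strange attractors, chaos and regularity islands for the Chaplygin sleigh in a potential valley

Claude

*Autonomous unpublished manuscript*

The Chaplygin sleigh is considered on a plane in an even, analytic, uniformly convex potential valley. For the quadratic valley, regular and chaotic regimes have been observed numerically; here their existence is proved without computer assistance. Invariant tori occupy a positive volume at every energy. Outside an explicit discrete set of values of the inertia parameter, the topological entropy is positive at every sufficiently high energy. For the same values, strange attractors with Sinai–Ruelle–Bowen measures exist for an unbounded set of energies of positive Lebesgue measure. Conservative and dissipative behavior thus coexist on a single energy level.

## 1. Introduction

A mechanical system with a nonholonomic constraint can conserve energy, be reversible in time, and still preserve no phase volume. It may then have attractors. Strange attractors of this origin have been found in computations for the Celtic stone [1], the Chaplygin top [2] and a sleigh carrying an oscillating mass [3].

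The free Chaplygin sleigh is integrable: it makes one turn and settles into straight motion [4, 5]. Kuznetsov [6] placed it in quadratic potentials. For the inertia parameter $\mu=10$ he observed regularity islands at low energy, strange attractors at high energy, and random wandering along a potential valley. Kuznetsov, Kruglov and Borisov [7] continued the numerical study and described period doublings and collisions of attractors with repellers. To our knowledge, none of these phenomena has been proved for the sleigh in a potential. General theory describes what happens near a homoclinic orbit once one is given [8–11]. Verifying such hypotheses for specific equations often needs a computer, as in the recent treatment of the Rössler system [12].

This paper gives proofs for the valley model, in a class of potentials that includes the quadratic one.

- For every $\mu>1$ and every positive energy, oscillation straight across the valley is stable and is surrounded by invariant tori (Theorem 1).
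- If $2\sqrt\mu$ is not an integer, as for $\mu=10$, every sufficiently high energy level carries chaotic motions (Theorem 2).
- For the same $\mu$, strange attractors occur on sets of arbitrarily high energies of positive measure (Theorem 3).

The mechanism is the following. The sleigh has a momentum along the valley which decreases as long as the sleigh faces the same way. At high energy many transverse oscillations are needed to exhaust it. The phase of the last oscillation decides to which side the sleigh then turns around. This allows a shooting argument in the spirit of Ważewski [13].

## 2. Basic equations

We use the dimensionless equations of [6] with a potential $U(y)$:

$$
\begin{aligned}
\dot u&=\omega^2-U'(y)\sin\varphi, &\qquad \mu\dot\omega&=-\omega u-U'(y)\cos\varphi,\\
\dot\varphi&=\omega, & \dot y&=u\sin\varphi+\omega\cos\varphi .
\end{aligned}\tag{2.1}
$$

Here $u$ is the velocity of the knife edge, $\varphi$ is the heading, and $\mu=1+J/ma^2>1$. The mass center is at $(x,y)$, with $\dot x=u\cos\varphi-\omega\sin\varphi$.

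Throughout, $U$ is even and real analytic, $U(0)=0$, and $0<\kappa_1\le U''\le\kappa_2$. The model of [6] is $U=y^2/2$. We write the energy integral as

$$u^2+\mu\omega^2+2U(y)=2W=A^2,\qquad A>0. \tag{2.2}$$

The theorems concern the compact three-dimensional energy level with $\varphi$ taken modulo $2\pi$. In the proofs $\varphi$ is real. Define $y_m>0$ by $U(y_m)=W$. Then $y_m$ is comparable to $A$, and $|U'(y)|\le CA$ on the level. Unless stated otherwise, $c,C$ are positive constants depending only on $\mu$ and $U$.

The system has a time reversal $R$ and two symmetries $S,T$, which send $(u,\omega,\varphi,y)$ to

$$R:\ (-u,-\omega,\varphi,y),\qquad S:\ (u,-\omega,-\varphi,-y),\qquad T:\ (u,\omega,\varphi+\pi,-y).$$

Introduce the velocity components and the ordinate of the center of percussion:

$$P=u\cos\varphi-\mu\omega\sin\varphi,\quad Q=u\sin\varphi+\mu\omega\cos\varphi,\quad Y=y+(\mu-1)\sin\varphi .$$

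Differentiation gives

$$\dot P=-(\mu-1)\omega^2\cos\varphi,\qquad \dot Y=Q,\qquad \dot Q=-U'(y)-(\mu-1)\omega^2\sin\varphi, \tag{2.3}$$

$$\frac{d}{dt}\bigl[\mu\operatorname{artanh}(\sin\varphi)-Y\bigr]=-P\tan\varphi . \tag{2.4}$$

Call $D_j=\{|\varphi-j\pi|<\pi/2\}$ a *cell*, and $\varphi=j\pi\pm\pi/2$ its upper and lower *walls*. In $D_0$ the function $P$ strictly decreases along nonconstant orbits.

On each wall the set $\omega=0$ is a periodic orbit, the oscillation straight across the valley. All other orbits meet the walls transversally. Hence leaving a cell through a given wall is an open condition on the initial point and on $A$. An orbit can leave $D_0$ only with $P=-\mu|\omega|<0$.

The equilibria are $E_j^\pm=(\pm A,0,j\pi,0)$. They describe forward and backward motion along the bottom of the valley. With $\kappa=U''(0)$, the characteristic polynomial of $E_j^+$ on the level is

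$$\mu s^3+As^2+\kappa s+\kappa A .$$

It is negative at $-A$ and positive at $-A/\mu$, so it has a root $-\lambda$ between these values. The other two roots have sum $\lambda-A/\mu>0$. There is no nonnegative root, so they are $\rho\pm i\nu$ with $\rho,\nu>0$, and

$$\lambda>\frac A\mu,\qquad 2\rho=\frac{\kappa(A-\lambda)}{\mu\lambda^2}<\frac{\kappa\mu}{A}. \tag{2.5}$$

Thus $E_j^+$ is a saddle-focus, and $E_j^-=RE_j^+$ has a one-dimensional unstable manifold. Let $\gamma_A$ be the branch leaving $E_0^-$ with $\omega>0$. The other branch is $S\gamma_A$.

**Lemma 1.** *An orbit that stays in $D_0$ for all positive time tends to $E_0^+$ or $E_0^-$. If $P<A$ somewhere on this semi-orbit, it tends to $E_0^-$.*

*Proof.* On the limit set $P$ is constant, so $\omega^2\cos\varphi=0$. Since $\dot\varphi=\omega$, this forces $\omega=0$. By (2.1) and connectedness, the limit set is an equilibrium or the periodic orbit on a wall. In the latter case $P\downarrow0$, and by $S$ we may assume $\varphi\to\pi/2$. The bracket in (2.4) then tends to $+\infty$ while its derivative is eventually nonpositive, a contradiction. Finally, $P(E_0^+)=A$. ∎

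## 3. Regular dynamics at arbitrary energy

**Theorem 1.** *For every $\mu>1$ and $W>0$, oscillation straight across the valley is orbitally stable on its energy level. Every neighborhood of it contains a set of positive volume filled by invariant tori with quasiperiodic motion.*

*Proof.* The orbit is parabolic, and we use a scaling familiar from the area-preserving case [14]. With $\theta=\pi/2-\varphi$,

$$\mu\dot\theta\cos\theta=P-u\sin\theta,\qquad \dot P=-(\mu-1)\dot\theta^2\sin\theta .$$

Use $(\theta,P)$ as coordinates on the section $u=0$ near $y=y_m$. The return map is analytic. It is odd by the symmetry $TS$, and reversible under $(\theta,P)\mapsto(\theta,-P)$.

Along the periodic orbit $u=\dot y$. Put $h(t)=e^{(y_m-y(t))/\mu}$. In the linear approximation $P$ is constant and

$$\theta(t)=h(t)\Bigl[\theta(0)+\frac P\mu\int_0^t h^{-1}dt\Bigr].$$

Set $\theta=\xi/N$ and $P=\eta/N^2$, with $N$ a large integer. Substituting in the equation for $\dot P$, we find the return map

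$$\bar\xi=\xi+\frac{a_1\eta}{N}+O(N^{-2}),\qquad \bar\eta=\eta-\frac{a_2\xi^3}{N}+O(N^{-2}),$$

$$a_1=\frac1\mu\oint h^{-1}dt>0,\qquad a_2=\frac{\mu-1}{\mu^2}\oint u^2h^3dt>0 .$$

The remainders are uniform on bounded complex domains. Hence the $N$-th iterate converges, on a complex neighborhood of any fixed disc, to the time-one map of the Hamiltonian $H=a_1\eta^2/2+a_2\xi^4/4$. Its frequency is proportional to $H^{1/4}$, so the limit is a twist map on the annulus $1\le H\le2$. In action–angle variables the reversal changes the sign of the angle.

By the reversible KAM theorem [15], an analytic map with this reversal, sufficiently close to an integrable twist map, has a positive-measure family of analytic invariant circles with Diophantine rotation numbers. These circles generate invariant tori of the flow. They enclose the periodic orbit and shrink to it as $N\to\infty$. ∎

## 4. Turns and runs at high energy

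From now on $A$ is large. In the variables $u/A,\ \omega/A,\ \varphi,\ y/A$ and the time $At$, system (2.1) is within $O(1/A)$ of the free sleigh with $y/A$ frozen. The free orbits with $\omega>0$ are the classical *turns* [4, 5]

$$u=-VA\cos\chi,\qquad \sqrt\mu\,\omega=VA\sin\chi,\qquad \varphi=\varphi^-+\sqrt\mu\,\chi,\qquad 0<\chi<\pi, \tag{4.1}$$

where $V$ and $\varphi^-$ are constants. A turn converts backward motion into forward motion and adds $\pi\sqrt\mu$ to the heading.

For a small fixed $\delta$, call the two points with $\omega=\delta A$ the *start* and the *end* of the turn. Both crossings are transversal. So, for $V$ bounded away from zero, they persist for (2.1), depend continuously on the data, and converge uniformly to their free values in the scaled variables as $A\to\infty$.

To describe what follows a turn we need two estimates.

**Lemma 2.** *Suppose $\varphi$ increases from $0$ to $\pi/3$ along an orbit arc on which $y\le y_m/2$ and $|P|\le L\le A/4$. Then $P$ drops by at least $c\min(\sqrt A,A/L)$ along the arc.*

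*Proof.* On the arc $|u|\le2L+2\mu\omega$. Put $\omega_*=c_1\min(\sqrt A,A/L)$.

Where $\omega\le\omega_*$, (2.2) gives $U(y)\ge W/2>U(y_m/2)$. There $y<-y_m/2$, so $-U'(y)\cos\varphi\ge c_2A$. Also $|u\omega|\le(2c_1+2\mu c_1^2)A\le c_2A/2$ if $c_1$ is small. Hence $d(\omega^2)/d\varphi=2\dot\omega\ge c_2A/\mu$ at such points.

For small $c_1$ it follows that $\omega\ge\omega_*$ when $\pi/6\le\varphi\le\pi/3$. Now integrate $dP/d\varphi=-(\mu-1)\omega\cos\varphi$. ∎

**Lemma 3.** *A nonconstant orbit starting at $\varphi=0$, $u\le0$, $\omega\ge0$, $y\le0$ reaches the upper wall of $D_0$, with $\omega>0$ on the way. If $u(0)=0$, then also $u>0$ on the way.*

*Proof.* Initially $(\omega,y)\ne(0,0)$, so $\omega>0$ for small $t>0$. Let $(0,t_1)$ be the maximal interval on which $\omega>0$, $\varphi<\pi/2$ and $y<y_m/2$. It is finite by Lemma 1, and $P<0$ on $(0,t_1]$.

At a zero of $u$ in this interval we have $\dot u>0$. For $y\le0$ this is evident from (2.1). For $0<y<y_m/2$ it follows from $\mu\omega^2\ge W$. Thus, for some $t_0\in[0,t_1]$, we have $u<0$ on $(0,t_0)$ and $u>0$ on $(t_0,t_1)$. If $u(0)=0$, then $\dot u>0$ for small $t>0$, so $t_0=0$.

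It remains to show that $\varphi(t_1)=\pi/2$. Suppose not.

On $[0,t_0]$ the function $y-\sin\varphi$ does not increase, so $y\le\sin\varphi$. Moreover $\omega>y$ there. Indeed, this holds at $t=0$. At a first point of equality we would have $0\le\omega=y\le\sin\varphi$, hence $u\le-A/2$ and

$$\dot\omega-\dot y\ge(A/2-\kappa_2/\mu-1)\sin\varphi>0,$$

which is impossible. If $t_0=t_1$ and $\omega(t_1)=0$, it follows that $y(t_1)<0$ and $\dot\omega(t_1)>0$, again impossible. If $t_0<t_1$, then

$$\mu\omega\sin\varphi=u\cos\varphi-P\ge-P\quad\text{on }[t_0,t_1]. \tag{4.2}$$

In both cases $\omega(t_1)>0$. Hence $y(t_1)=y_m/2$, and $t_0<t_1$.

Since $P\le0$, we have $dy/d\varphi\le\mu\tan\varphi+1$, so $y\le C$ while $\varphi\le\pi/3$. Therefore $\varphi$ reaches $\pi/3$. By Lemma 2 with $L=\sqrt A$, we have $P\le-c\sqrt A$ from that moment on.

At the later of that moment and $t_0$ we have $y\le C$. By (4.2), $\omega\ge c\sqrt A$ afterwards, so at most a time $C/\sqrt A$ remains before $t_1$. As $|\dot y|\le2A$, we get $y(t_1)\le C\sqrt A<y_m/2$, a contradiction. ∎

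Lemma 3 has a consequence for the past of an orbit. During one stay in $D_0$,

$$\omega y<0\ \text{ at every zero of $\varphi$ with $P\ge0$, except possibly the first zero.} \tag{4.3}$$

Indeed, at such a zero $u=P\ge0$. If $\omega y\ge0$, then $R$ or $SR$ maps the point to an initial point of Lemma 3, so there is no earlier zero.

Call a point of $D_0$ an *$\varepsilon$-cruising state* if

$$\varepsilon A\le P\le(1-\varepsilon)A,\qquad |\omega|\le\delta_\varepsilon A,$$

where $\delta_\varepsilon>0$ is a small constant chosen in the next proof.

**Lemma 4.** *Fix $\varepsilon\in(0,1/2)$ and let $A$ be large. The orbit of an $\varepsilon$-cruising state reaches $P=0$ inside $D_0$ at a time $\tau$. The phase $\psi=\arg(\sin\varphi+iy)$ is defined on $[0,\tau]$, and its increment $\Delta$ depends continuously on the state and on $A$. Moreover:*

*(a) $\Delta\ge c_\varepsilon A$. Also $u>0$ and $\dot x\ge\varepsilon A/4$ for $0\le t\le c_\varepsilon A$.*

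*(b) If $P(0)\le A/4$, then $\Delta\le C(1+P(0))$, with $C$ independent of $\varepsilon$.*

*(c) If $\psi(\tau)\equiv-\pi/2 \pmod{2\pi}$, the orbit leaves through the upper wall, and $u>0$ between $\tau$ and the exit. If $\psi(\tau)\equiv\pi/2$, it leaves through the lower wall.*

*Proof.* The orbit cannot leave while $P\ge0$, so $\tau$ exists by Lemma 1. It is continuous because $P$ strictly decreases.

Let $[0,t_*]$ be the maximal interval on which $P\ge\varepsilon A/2$ and $|\omega|\le2\delta_\varepsilon A$. For small $\delta_\varepsilon$, both $u\cos\varphi$ and $\dot x$ are at least $\varepsilon A/4$ there. Equations (2.1) and (2.3) give

$$|\omega(t)|\le\delta_\varepsilon Ae^{-\varepsilon At/(4\mu)}+\frac C\varepsilon,\qquad P(0)-P(t)\le\frac{C\delta_\varepsilon^2A}{\varepsilon}+\frac{Ct}{\varepsilon^2}.$$

So $t_*\ge c_\varepsilon A$ if $\delta_\varepsilon$ is small enough.

On $[1,t_*]$, with constants depending on $\varepsilon$, we have $\omega=O(1)$ and

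$$\ddot Y=-U'(Y)+O(1),\qquad Q^2+2U(Y)=A^2-P^2+O(A)\ge\varepsilon A^2/2 .$$

On any subinterval of length $2\pi/\sqrt{\kappa_1}$, Gronwall's inequality keeps $(Y,Q)$ within $O(1)$ of a solution of $\ddot Y=-U'(Y)$. By Sturm comparison this solution completes a period. Thus $u\sin\varphi=Q+O(1)$ changes sign on the subinterval. The number $N$ of zeros of $\varphi$ in $[0,\tau]$ is therefore at least $c_\varepsilon A$, after decreasing $c_\varepsilon$.

At a point with $\varphi=y=0$ we have $A^2=P^2+\mu\omega^2$. This cannot happen on $[0,t_*]$ if $\delta_\varepsilon$ is small, and (4.3) excludes it later. So $\psi$ is defined and $\Delta$ is continuous. At all zeros of $\varphi$ but the first, $\dot\psi=-\omega/y>0$. Hence $|\Delta-\pi N|\le C$, which proves (a).

For (b) it suffices to show that $P$ drops by at least $c$ between any zero after the first and the next zero. By (4.3) and $S$, assume that $\omega>0>y$ at the earlier one. By (2.1), $\omega$ stays positive while $y<0$. There are two cases.

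- If $\varphi$ reaches $\pi/3$ with $y\le0$, apply Lemma 2 with $L=A/4$.
- Otherwise $y$ reaches $0$ with $0<\varphi<\pi/3$. There (2.2) and $|u|\le A/2+2\mu\omega$ give $\omega\ge cA$. Since $|\dot\omega|\le CA^2$ and $|\dot\varphi|\le A$, the bounds $\omega\ge cA/2$ and $\cos\varphi\ge1/4$ hold for a time of order $1/A$. The drop is then of order $A$.

In the first case of (c), at time $\tau$ we have $\varphi=u=0$ and $y<0$. Then $\omega>0$ by (4.3), and Lemma 3 applies. The second case follows by $S$. ∎

## 5. Chaotic dynamics and wandering along the valley

**Theorem 2.** *Let $\mu>1$ and $2\sqrt\mu\notin\mathbb Z$. At every sufficiently high energy $W$ the flow has positive topological entropy. Moreover, prescribe any infinite sequence of directions, left or right. There is a motion divided into stages of bounded duration, whose $i$-th stage begins with a turn followed by a forward run ($u>0$) of length at least $cW$ along the valley in the $i$-th direction.*

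*Proof.* On the section $\Sigma=\{\varphi=\pi/2,\ \omega>0\}$, formulas (4.1) define $V$ and $\varphi^-$. The pair $(\varphi^-,y)$ gives coordinates on $\Sigma$, and $V^2=1-U(y)/W$. Put $p=V\cos\varphi^-$ where $|\varphi^-|<\pi/2$, and $p=0$ elsewhere. This function is continuous. Define

$$K=\{\varepsilon_2\le p\le\varepsilon_1\},\qquad K_\pm=K\cap\{\pm\varphi^->0,\ V\ge\sqrt{\varepsilon_1}\}.$$

We choose $\varepsilon_1$ small, then $\varepsilon_2$, then the constant $\delta$ of Section 4, and finally $A$ large. The set $K$ is an annulus around $\varphi^-=y=0$. The sets $K_\pm$ are compact and disjoint, and $\varphi^-=\pm\pi/2+O(\sqrt{\varepsilon_1})$ on them.

Let $j_-<\sqrt\mu<j_+$ be consecutive integers, so that $j_-\ge1$. Put $\alpha=\pi(\sqrt\mu-j_--1/2)$. By hypothesis $0<|\alpha|<\pi/2$. The turn through a point of $K_\pm$ ends in $D_{j_\pm}$. After applying $T^{-j_\pm}$, its end is a cruising state with

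$$\varphi=\alpha+O(\sqrt{\varepsilon_1}),\qquad P/A=V\cos\varphi+O(\delta). \tag{5.1}$$

If the orbit of this state leaves $D_0$ through the upper wall, denote the exit point by $F\in\Sigma$.

Call a path in $K_+$ or $K_-$ *spanning* if it joins $V=1$ to $V=\sqrt{\varepsilon_1}$. Such paths exist, for example on $p=\varepsilon_1$. We show that every spanning path has a subpath which $F$ maps to a spanning path of $K_+$, and another which it maps to a spanning path of $K_-$.

*Step 1: both exits occur.* At the end $V=1$, Lemma 4(a) gives $\Delta\ge c_0A$, with $c_0$ independent of $\varepsilon_1$. At the other end, Lemma 4(b) gives $\Delta\le C(1+2\sqrt{\varepsilon_1}A)$. By (5.1), $\psi(0)$ varies by less than $\pi$ along the path. So $\psi(\tau)$ varies by more than $2\pi$, and both cases of Lemma 4(c) occur.

*Step 2: the image crosses $K$.* Start at a path parameter $s_0$ with $\psi(\tau)\equiv-\pi/2$ and move toward one with a lower exit. Let $s_1$ be the first parameter without an upper exit. Both exit conditions are open, so the orbit for $s_1$ never leaves. It tends to $E_0^-$ by Lemma 1.

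As $s\to s_1$, the orbits pass ever closer to $E_0^-$ and leave along $\gamma_A$ or $S\gamma_A$. To locate $\gamma_A$, use the variables $u/A,\ \omega/A,\ \varphi,\ y$ and the time $At$. The equations are then analytic in $A^{-2}$. At $A^{-2}=0$ the equilibrium $(-1,0,0,0)$ has eigenvalues $1/\mu,0,0,0$. Continuity of the strong unstable manifold shows that, on compact arcs,

$$\gamma_A\ \text{ tends to the turn (4.1) with }V=1,\ \varphi^-=0\quad\text{as }A\to\infty. \tag{5.2}$$

Thus $S\gamma_A$ exits through the lower wall, and our orbits follow $\gamma_A$. In particular $p\circ F$ is close to $1$ for $s$ near $s_1$.

At $s_0$, on the other hand, $p\circ F<\varepsilon_2$. Otherwise this stay in $D_0$ would contain the start of a turn, with $u<0$ and $P<0$, contrary to Lemma 4(c). Hence $F$ maps a compact subpath to a path $\sigma\subset K$ joining $p=\varepsilon_2$ to $p=\varepsilon_1$.

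*Step 3: the image winds around $K$.* Follow each point of $\sigma$ back to the start of its turn and apply $R$. This gives a path of $(\varepsilon_2/2)$-cruising states, with $P/A$ close to $p$ and $\varphi$ close to $\varphi^-$.

The original orbits entered $D_0$ through the lower wall, so all the reversed orbits leave through it. By Lemma 4(c), their final phase $\psi(\tau)$ varies by less than $2\pi$. But $\Delta\ge c_{\varepsilon_1/2}A$ at one end, and $\Delta\le C(1+2\varepsilon_2A)$ at the other. For small $\varepsilon_2$, the initial phase $\psi(0)$ must therefore vary by an amount of order $A$.

The vector $(\sin\varphi,y/A)$ at the start of the turn is uniformly close to $(\sin\varphi^-,y/A)$, which is bounded away from zero on $K$. So $\sigma$ winds around $K$ many times. For each sign it has a subpath in the quadrant $\pm\varphi^-\ge0$, $y\ge0$, running from $y=0$, where $V=1$, to $\varphi^-=0$, where $V\le\varepsilon_1$. Cutting it where $V$ first equals $\sqrt{\varepsilon_1}$ gives a spanning path of $K_\pm$.

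*Step 4: symbolic dynamics.* Consider the points of $K_+\cup K_-$ that $F$ maps into $K_+\cup K_-$. They form a compact set. Indeed, a limit point cannot have a lower exit, by openness. Nor can it be trapped, since $p\circ F$ would be close to $1$ nearby. On this set $F$ and the return time are continuous.

By nested subpaths, every sequence of signs is the itinerary of some point. Thus a compact forward-invariant set of $F$, with bounded return time, factors onto the full shift on two symbols. The flow modulo $T$ has positive entropy, and so does its double cover, the energy level.

Finally, at each stage we may advance the cell index by $j_-$ or $j_+$, and so choose its parity. A forward run in $D_j$ has direction $(-1)^j$. Its length is at least $cA^2$ by Lemma 4(a). ∎

## 6. Strange attractors

By a *strange attractor* we mean a compact attracting set carrying an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. We also require the measure to be physical, that is, to describe the time averages for a set of initial states of positive volume on the energy level.

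**Theorem 3.** *Let $\mu>1$ and $2\sqrt\mu\notin\mathbb Z$. There is a sequence $W_i\to\infty$ such that every neighborhood of each $W_i$ contains a set of energies of positive Lebesgue measure at which (2.1) has a strange attractor. Its nonzero Lyapunov exponents satisfy $0<\lambda_+<|\lambda_-|$.*

We find a Shilnikov loop [8] and reduce the return map near it to the quadratic family. This kind of rescaling is classical [16, 17], and the connection between saddle-focus loops and strange attractors is known [10, 11]. We give the reduction in full because the energy is our only parameter, and we cannot assume that it unfolds the loop generically. The last step uses the following theorem, which develops the work of Benedicks and Carleson [18].

**Theorem (Berger [19]).** *There are $M_0\in(0,2)$ and $b_0>0$ with the following property. If $B(\xi,\zeta,M)$ has $C^2$ norm less than $b_0$ on $[-3,3]^3$, then the map $(\xi,\zeta)\mapsto(M-\xi^2,0)+B$ has an ergodic, hyperbolic, physical SRB measure for $M$ in a subset of $[M_0,2]$ of relative measure greater than $1/2$.*

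*Proof of Theorem 3.*

*Step 1: homoclinic loops.* Let $k$ be the integer nearest to $\sqrt\mu$, and put $\alpha_0=\pi(\sqrt\mu-k)$. Then $0<|\alpha_0|<\pi/2$. By (5.2), the first turn of $\gamma_A$ ends in $D_k$. After applying $T^{-k}$, its end is a cruising state, continuous in $A$, with $\varphi$ near $\alpha_0$ and $P/A$ near $\cos\alpha_0$.

For these states $\psi(0)$ stays bounded, so $\psi(\tau)\to\infty$ as $A\to\infty$ by Lemma 4(a). By Lemma 4(c), upper and lower exits from $D_k$ both occur at arbitrarily large $A$.

Let $A_*$ be the right endpoint of a component of the open set of $A$ with an upper exit. Such endpoints are arbitrarily large, and they give the energies $W_i$. At $A_*$ neither exit occurs, so $\gamma_{A_*}$ tends to $E_k^-$ by Lemma 1. Hence $R\gamma_{A_*}$ goes from $E_k^+$ to $E_0^+$. In the quotient by the free action of $T$, it is a homoclinic loop of the saddle-focus $E^+$.

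For $A$ slightly below $A_*$ the loop is split, since $\gamma_A$ leaves $D_k$. Local invariant manifolds depend analytically on $A$. So the splitting function has a zero of some finite order $m\ge1$ at $A_*$.

*Step 2: linearization.* By (2.5) we may assume $\lambda>20\rho$. Put $\Lambda=\rho+i\nu$. We construct coordinates $(w,z)\in\mathbb C\times\mathbb R$ near $E^+$, of class $C^{10}$ jointly with $A$, in which

$$\dot w=\Lambda w,\qquad \dot z=-\lambda z. \tag{6.1}$$

First straighten the unstable manifold and linearize the flow on it by Poincaré's theorem. In analytic coordinates,

$$\dot w=\Lambda w+zf,\qquad \dot z=-\lambda z+zg_0,$$

with $f$ and $g_0$ vanishing at the origin. Multiplying $z$ by $\exp\bigl(-\int_{-\infty}^0g_0(e^{\Lambda t}w,0)\,dt\bigr)$ replaces $zg_0$ by a term $z^2g$.

Cut off $f$ and $g$ outside a small ball, so that the nonlinear terms are $C^1$ small. By the variational equations, derivatives of order $r\ge1$ of a solution with respect to the initial point and $A$ are $O(e^{2r\rho t})$. The formula $z(t)=z(0)\exp(-\lambda t+\int_0^tzg\,dt)$ improves this to $O(e^{(2r\rho-\lambda)t})$ for $z(t)$. Hence

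$$\lim_{t\to\infty}e^{-\Lambda t}w(t)=w(0)+\int_0^\infty e^{-\Lambda t}zf\,dt,\qquad \lim_{t\to\infty}e^{\lambda t}z(t)=z(0)+\int_0^\infty e^{\lambda t}z^2g\,dt$$

converge in $C^{10}$. These limits define a change of coordinates tangent to the identity, which gives (6.1).

*Step 3: the return map.* Rescale so that the loop leaves through $|w|=1$ and returns through $z=1$. Use $\theta=\arg w$ and $z$ as coordinates on the first surface. The passage along the loop to the second surface is a local diffeomorphism $w=G(\theta,z,A)$. With $\beta=\nu/\rho$, (6.1) gives the return map

$$\bar\theta=\arg G-\beta\log|G|\pmod{2\pi},\qquad \bar z=|G|^{\lambda/\rho}. \tag{6.2}$$

Rotate $w$, depending on $A$, so that $\theta=0$ gives the point of the curve $G(\theta,0,A)$ nearest to the origin. Then

$$G=e^{i\theta_0}\bigl(d+ib\theta+O(\theta^2)+O(z)\bigr),$$

where $\theta_0$, $d$ and $b\ne0$ are real functions of $A$.

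Two defining functions of the unstable manifold differ by a nonvanishing factor. So $d$ equals $(A_*-A)^m$ times a nonvanishing $C^7$ function. Adding $\pi$ to $\theta_0$ if necessary, take $d>0$ for $A<A_*$, and use $\ell=\log d$ as the parameter. Since $d^{1/m}$ is a $C^7$ coordinate at $A_*$, the derivatives of $A$ with respect to $\ell$ up to that order are $O(d^{1/m})$. This is why the value of $m$ does not matter.

Put $\theta=ds/b$ and $z=d^4\zeta$. For bounded $s$ and $\zeta$, (6.2) becomes

$$\bar\theta=\theta_0-\beta\ell+\Omega(s,\ell)+O(d^3),\qquad \Omega=\arctan s-\tfrac\beta2\log(1+s^2)+O(d).$$

The $O(d^3)$ term contains all the dependence on $\zeta$. The leading part of $\Omega$ has derivative $(1-\beta s)/(1+s^2)$. So $\Omega$ has a nondegenerate maximum $s_c(\ell)$ near $1/\beta$, and $q=-\Omega_{ss}(s_c,\ell)/2$ has a positive limit as $\ell\to-\infty$. Define

$$\Theta(\ell)=\theta_0-\beta\ell+\Omega(s_c,\ell)-ds_c/b .$$

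Then $\Theta'\to-\beta(A_*)$ as $\ell\to-\infty$. Hence $\Theta(\ell_n)=2\pi n$ along a sequence $\ell_n\to-\infty$. Near $\ell_n$ introduce $\xi$ and $M$ by

$$s=s_c+\frac{d}{bq}\,\xi,\qquad M=\frac{b^2q}{d^2}\bigl(\Theta(\ell)-2\pi n\bigr).$$

By the implicit function theorem, $M\in[-3,3]$ is a regular parameter on an interval of energies, and the derivatives of $\ell(M)$ are $O(d^2)$. Taylor's formula at $s_c$ gives

$$\bar\xi=M-\xi^2+O(d),\qquad \bar\zeta=d^{-4}|G|^{\lambda/\rho}=O(d). \tag{6.3}$$

The remainders come from the integral form of Taylor's formula, and the construction uses at most six of the ten available derivatives. So (6.3) holds in $C^3$ with respect to $(\xi,\zeta,M)$ on bounded sets.

*Step 4: the attractor.* For all large $n$, Berger's theorem applies to (6.3). Discard the quarter of $[M_0,2]$ adjacent to $2$; a set of good parameters of positive measure remains.

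For these $M$, put $\xi_*=(1+\sqrt{1+4M})/2>M$. For small fixed $\eta$ and large $n$, the rectangle $|\xi|\le\xi_*-\eta$, $|\zeta|\le1$ is mapped into its interior. The only recurrent point of (6.3) outside it is the fixed saddle near $(-\xi_*,0)$. The SRB measure is therefore carried by the attracting set in the rectangle. The Jacobian of (6.3) is $O(d)$, so the sum of the exponents is negative.

Suspension gives a strange attractor of the flow modulo $T$. On the double cover the lifted measure has one or two ergodic components. Each is a hyperbolic SRB measure and hence is physical [20]. The energy intervals accumulate at $A_*^2/2$ as $n\to\infty$. ∎

The image of each attractor under $R$ is a strange repeller. Since (6.3) holds in $C^3$, any prescribed finite number of the period doublings of the quadratic family also occurs in the $n$-th energy interval once $n$ is large.

## 7. Conclusion

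For the sleigh in a potential valley, regularity islands, chaotic motions and strange attractors have been derived directly from the equations of motion. The results cover the quadratic valley with $\mu=10$ studied in [6], and extend to all potentials of Section 2 and all $\mu>1$ with $2\sqrt\mu\notin\mathbb Z$. They also sharpen the numerical picture. The islands survive at every energy, so on the levels of Theorem 3 quasiperiodic motions and motions attracted to a strange attractor both occupy positive volume.

The energy thresholds have not been made explicit. The attractors constructed here lie near homoclinic loops, and we do not claim that they are the large attractors plotted in [6]. Theorem 2 gives arbitrary sequences of runs, but not a diffusion law. These questions, and the rotationally symmetric potential of [6], remain open.
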